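\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\com}{\operatorname{com}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\sym}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
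\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}

\title[A short proof for 3D NSE with space-time white noise]{A short proof of global existence and non-uniqueness for 3D Navier--Stokes equations with space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hofmanov\'a, Zhu and Zhu that the three dimensional Navier--Stokes system driven by space-time white noise has infinitely many global probabilistically strong paracontrolled solutions. The irregular terms are removed at the outset by a classical linear Volterra equation. The remaining equation is solved by a convex integration scheme without rates, whose parameters are selected by convergence in probability. The proof uses no stopping times, frequency cut-offs, gluing or local well-posedness theory. It covers all divergence free initial conditions in $H^{-1+\kappa}$, $\kappa>0$, which include those of the original theorem, and gives non-uniqueness in law on every interval $[0,T]$.
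\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A force produced by molecular agitation decorrelates over distances and times far below those at which a fluid is observed. Its natural idealization is space-time white noise. This leads to the Navier--Stokes system on $\T^3=(\R/2\pi\Z)^3$
\begin{equation}\label{main}
\begin{aligned}
\dif u+\div(u\otimes u)\,\dif t+\nabla p\,\dif t&=\Delta u\,\dif t+\dif B,\\
\div u&=0,\\
u(0)&=u_0,
\end{aligned}
\end{equation}
with a cylindrical Wiener process $B$ on a stochastic basis $(\Omega,\cF,(\cF_t)_{t\geq0},\bP)$. The velocity has spatial regularity below $-1/2$. So $u\otimes u$ has no classical meaning, and there is no energy inequality from which to deduce global existence.

Hofmanov\'a, Zhu and Zhu \cite[Theorem 1.1, Corollary 1.2]{HZZ} proved that \eqref{main} nevertheless has infinitely many global solutions for each divergence free initial condition in $L^2\cup B^{-1+\kappa}_{\infty,\infty}$. The purpose of this paper is to give a simpler proof. We keep their notion of solution, recalled in Definition~\ref{def:sol}, and obtain a larger class of initial conditions.

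\begin{theorem}\label{thm:main}
Let $\kappa>0$ and let $u_0$ be an $\cF_0$-measurable divergence free initial condition with $u_0\in H^{-1+\kappa}$ $\bP$-a.s. Then \eqref{main} has infinitely many global-in-time probabilistically strong paracontrolled solutions. In particular, this holds if $u_0\in L^2\cup B^{-1+\kappa}_{\infty,\infty}$ $\bP$-a.s. for some $\kappa>0$.
\end{theorem}

Here a solution is called probabilistically strong if it is adapted to $(\cF_t)_{t\geq0}$, which may be taken to be the normal filtration generated by the noise and $u_0$.

\begin{corollary}\label{cor:law}
For every initial law supported on divergence free vector fields in $H^{-1+\kappa}$, or in $L^2\cup B^{-1+\kappa}_{\infty,\infty}$, $\kappa>0$, uniqueness in law fails for \eqref{main} on every interval $[0,T]$, $T>0$.
\end{corollary}

\subsection{Singular SPDEs}

The two dimensional problem was solved by Da Prato and Debussche \cite{DD02}, who used the Gaussian invariant measure to pass from local to global solutions. Hairer and Rosati \cite{HR24} later gave a global argument which does not need this measure. In three dimensions, Zhu and Zhu \cite{ZZ15} established local well-posedness by means of regularity structures \cite{Hai14} and of paracontrolled distributions \cite{GIP15}. To our knowledge, the proof in \cite{HZZ} has so far been the only proof of global existence for \eqref{main}. L\"u and Zhu \cite{LZ23} adapted it to two dimensions, and these two papers are the closest to the present one. Further developments are surveyed in \cite{DY26}.

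\subsection{Convex integration}

The method goes back to Nash \cite{Nas54} and was brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS09,DS13}. Buckmaster and Vicol \cite{BV19a} extended it to the Navier--Stokes equations by using intermittent building blocks. Like \cite{HZZ}, we use the intermittent jets of Buckmaster, Colombo and Vicol \cite{BCV22} with their temporal corrector, and with the exponents of \cite[Section 7]{BV19b}.

Several other features of our scheme have precedents. Treating one direction at a time is Nash's idea. Intermittent schemes in which the new frequency is simply taken large enough appear in \cite{MS18,BMS21,CL22,SS23}. Cheskidov and Luo \cite{CL22} measure the Reynolds stress in $L^1$ of space and time, and L\"u and Zhu \cite{LZ23} observed that this norm lets the stress contain terms which are singular at $t=0$. For the deterministic equations, global solutions from very rough data were recently constructed by Cheskidov and Hou \cite{CH26}.

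In the stochastic setting, the parameters must not depend on the future of the noise. In \cite{HZZ19,HZZ21,HZZ} this is arranged by stopping times, together with the one-sided mollification in time which we also use. Chen, Dong and Zhu \cite{CDZ22} replaced the stopping times by moment bounds; see also \cite{HZZ22}. We need neither of the two.

\subsection{Decomposition}

One writes $u=z+z_1+h$, where $z$ and $z_1$ are explicit functionals of the noise and $h$ satisfies a paracontrolled ansatz with a more regular remainder $\vartheta$. From \cite{HZZ} we take the idea of splitting $h=y+v$, with a linear equation for $y$ and convex integration for $v$. In that paper the linear equation is itself paracontrolled. It is approximated jointly with the equation for $v$, through cut-offs which change at each step, and the errors are estimated with rates. The solutions obtained up to stopping times are then glued together, and rough initial conditions are handled by the local theory. We replace all this by four observations.

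\begin{itemize}
\item \emph{The linear equation can be classical.} The terms which need the paracontrolled structure, namely the resonant product of $\vartheta$ with $z$ and two commutators, are integrable functions of $(t,x)$. We leave them to the Reynolds stress. Then $y$ is given by a Neumann series, and $\vartheta$ is estimated afterwards by the Leibniz rule. The result is one closed equation $\partial_tv-\Delta v+\mP\div N(v)=0$.

\item \emph{No rates are needed.} If $w$ is bounded in $L^2_{t,x}$ and tends to zero in suitable norms of lower spatial integrability, then $N(v+w)-N(v)-w\otimes w\to0$ in $L^1_{t,x}$. Apart from continuity, this is the only estimate on $N$ which the iteration uses. In particular, neither the velocity nor the equation is mollified, and no higher norms are propagated.

\item \emph{Convergence in probability selects the parameters.} In each step the errors tend to zero almost surely as the frequency grows. Hence some deterministic frequency makes them small on a long interval with high probability. The Borel--Cantelli lemma then yields an adapted solution on $[0,\infty)$ at once.

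\item \emph{The initial condition can be smoothed faster than by the heat flow.} We start from $e^{\tau(t)\Delta}h(0)$ with $\tau(t)=t^{1/40}$. The time change costs only an integrable stress, and it makes the singularity at $t=0$ harmless.
\end{itemize}

\subsection{Final remarks}

We quote standard estimates in Besov spaces, the commutator lemma of paracontrolled calculus, and the existence of the stochastic objects from \cite{ZZ15}, without which the equation cannot be formulated. No result of \cite{HZZ} and no convex integration theorem is used.

For the special initial conditions with $h(0)\in L^2$, an intermediate result in \cite[Section 5]{HZZ} also records that $h\in L^p_{\rm loc}([0,\infty);L^2)\cap C([0,\infty);L^{5/3})$ for all $p<\infty$. This is not part of the main theorem or of the notion of solution there, and we do not pursue it.

\subsubsection*{Organization of the paper}
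Section~\ref{s:pre} fixes the notation. Section~\ref{s:para} recalls the notion of solution and gives the decomposition. In Section~\ref{s:con} we state two propositions and deduce the main results from them. The propositions are proved in Sections~\ref{s:lin} and~\ref{s:it}. The two appendices treat the jets and the heat operator.

\section{Preliminaries}\label{s:pre}

We write $a\lesssim b$ if $a\leq cb$ for a constant $c$. All estimates are pathwise, and $c$ may depend on $\omega$ and on the time horizon $T$. Repeated indices are summed, and $\T^3$ carries the normalized Lebesgue measure. For a matrix $M$ we put
\[
M^\sym=M+M^{\mathsf T},\qquad |M|=\sum_{i,j}|M^{ij}|,\qquad (\div M)^i=\partial_jM^{ij}.
\]
Vectors carry the Euclidean norm, and $\partial_\xi=\xi\cdot\nabla$. Finally, $\cL=\partial_t-\Delta$ and $\cI f(t)=\int_0^te^{(t-s)\Delta}f(s)\,\dif s$.

\subsection{Function spaces}

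Let $(\Delta_j)_{j\geq-1}$ be the Littlewood--Paley blocks. We denote by $B^\alpha_p=B^\alpha_{p,\infty}$ the completion of $C^\infty(\T^3)$ under the norm $\sup_j2^{j\alpha}\|\Delta_jf\|_{L^p}$, and set $C^\alpha=B^\alpha_\infty$. For $p\leq r$ and $\delta>0$ one has the embeddings
\[
B^\alpha_r\subset B^\alpha_p\subset B_r^{\alpha-3(1/p-1/r)},\qquad B^\delta_p\subset L^p,\qquad H^\alpha\subset B_2^\alpha\subset H^{\alpha-\delta}.
\]
In particular, $B^{1/3}_{5/3}\subset L^2$ and $B^{1/5}_{5/3}\subset H^{-1}$. A Fourier multiplier which is smooth and homogeneous of degree $m$ away from the origin maps $B^\alpha_p$ boundedly to $B^{\alpha-m}_p$ for all $p\in[1,\infty]$. See \cite[Chapter 2]{BCD11} for these facts.

Let $\Delta^{-1}$ vanish on constants and let $\mP=\Id-\nabla\Delta^{-1}\div$ be the Helmholtz projection, which is also bounded on $L^p$ for $1<p<\infty$. For a vector field $f$ we set $\mP_0f=\mP(f-\int f)$ and $\cR f=(\nabla\Delta^{-1}f)^\sym$, a variant of the inverse divergence of \cite{DS13}. Then
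\begin{equation}\label{eq:antidiv}
\mP\div\cR f=\mP_0f,\qquad \|\cR f\|_{L^1}\lesssim\|f\|_{B_1^{-9/10}}.
\end{equation}

For a Banach space $X$ we abbreviate $C_TX=C([0,T];X)$ and $L^r_TX=L^r(0,T;X)$, and we define
\[
\|f\|_{C^\alpha_{T,\gamma}X}=\sup_{0<t\leq T}t^\gamma\|f(t)\|_X+\sup_{0<s<t\leq T}s^\gamma\frac{\|f(t)-f(s)\|_X}{(t-s)^\alpha},\qquad C^\alpha_TX=C^\alpha_{T,0}X.
\]
A process is called adapted if its restriction to $[0,t]$ is $\cF_t$-measurable for every $t$. It does not matter in which separable Banach space of distributions the restriction is viewed, since the Borel $\sigma$-algebra is generated by the pairings with test functions. For continuous processes this is the usual notion.

\subsection{Paraproducts and commutators}

Bony's decomposition \cite{Bon81} reads $fg=f\prec g+f\circ g+f\succ g$, where
\[
f\prec g=g\succ f=\sum_{i<j-1}\Delta_if\Delta_jg,\qquad f\circ g=\sum_{|i-j|\leq1}\Delta_if\Delta_jg.
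\]
The next two lemmas can be found in \cite[Propositions A.7 and A.9]{MW17}. The second originates in \cite[Lemma 2.4]{GIP15}.

\begin{lemma}\label{lem:para}
Let $\alpha,\beta\in\R$ and $p,p_1,p_2\in[1,\infty]$ with $1/p=1/p_1+1/p_2$. Then
\begin{align*}
\|f\prec g\|_{B_p^{\beta+\min(\alpha,0)}}&\lesssim\|f\|_{B^\alpha_{p_1}}\|g\|_{B^\beta_{p_2}}&&\text{if }\alpha\neq0,\\
\|f\circ g\|_{B_p^{\alpha+\beta}}&\lesssim\|f\|_{B^\alpha_{p_1}}\|g\|_{B^\beta_{p_2}}&&\text{if }\alpha+\beta>0.
\end{align*}
In particular, multiplication by a smooth function is bounded on $B^\alpha_p$.
\end{lemma}

\begin{lemma}\label{lem:com}
Let $\alpha\in(0,1)$, $\beta+\gamma<0<\alpha+\beta+\gamma$ and $p\in[1,\infty]$. Then
\[
\com(f,g,k)=(f\prec g)\circ k-f(g\circ k)
\]
extends to a bounded trilinear map $B^\alpha_p\times C^\beta\times C^\gamma\to B_p^{\alpha+\beta+\gamma}$.
\end{lemma}

These operations act componentwise. If $f$ and $g$ are both vector fields, then $f\prec g$ is the matrix $(f^i\prec g^j)_{i,j}$, and likewise for $\succ$ and $\circ$.

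\section{Paracontrolled solutions}\label{s:para}

\subsection{Stochastic objects}

Let $z^\eps$ be the stationary solution to $\cL z^\eps=\mP\zeta^\eps$, where $\zeta^\eps$ is the mollified noise of \cite{ZZ15}. As usual, the noise is extended to negative times, and that part of it is $\cF_0$-measurable. Put
\[
z_1^\eps=-\cI\mP\div(z^\eps\otimes z^\eps),\qquad z_2^\eps=\cI\mP\div(z_1^\eps\otimes z^\eps)^\sym.
\]

\begin{proposition}[{\cite[Section 3]{ZZ15}}]\label{p:sto}
There are deterministic matrices $c^\eps(t)$ and $\tilde c^\eps(t)$ such that, for all $T,\kappa>0$, each process in the first row of the following table converges in probability in $C_TC^{\alpha-\kappa}$ as $\eps\to0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\text{process}&z^\eps&z_1^\eps&z_1^\eps\otimes z^\eps&z_1^\eps\otimes z_1^\eps-c^\eps&z_2^\eps\circ z^\eps-\tilde c^\eps&(\cI\partial_jz^\eps)\circ z^\eps\\
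\hline
\text{limit}&z&z_1&Z_1&Z_2&Z_3&X_j\\
\hline
\alpha&-\frac12&0&-\frac12&0&0&0\\
\hline
\end{array}
\]
\end{proposition}

These are the objects used in \cite[Section 4.1]{HZZ}, where they are denoted by trees. We only need that they are adapted and have the stated regularity, that $z$ and $z_1$ are divergence free, and that $z_1(0)=0$. By Lemma~\ref{lem:heat}, the divergence free fields
\[
Q_j=\cI\partial_jz\quad(j=1,2,3),\qquad z_2=\cI\mP\div Z_1^\sym
\]
belong to $C_TC^{1/2-\kappa}$ for all $T,\kappa>0$. From now on we discard the null set on which any of these properties fails.

\subsection{Notion of solution}

Substituting $u=z+z_1+h$ into \eqref{main} gives
\begin{equation}\label{eq:h}
\begin{gathered}
\cL h+\mP\div\big(h\otimes h+Z_2+(Z_1+h\otimes z_1+h\prec z+h\succ z+h\circ z)^\sym\big)=0,\\
\div h=0,\qquad h(0)=h_0:=u_0-z(0).
\end{gathered}
\end{equation}
Only $h\circ z$ has no classical meaning. One imposes the ansatz
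\begin{equation}\label{eq:ansatz}
h=-\mP(h^j\prec Q_j)+\vartheta-z_2
\end{equation}
and defines
\begin{equation}\label{eq:product}
h\circ z:=\vartheta\circ z-\big([\mP,h^j\prec]Q_j\big)\circ z-\com(h^j,Q_j,z)-h^jX_j-Z_3.
\end{equation}
Here $[\mP,h^j\prec]Q_j=\mP(h^j\prec Q_j)-h^j\prec\mP Q_j$. Since $\mP Q_j=Q_j$, these are the formulas of \cite[Section 4.2]{HZZ}, and the following is the definition given there.

\begin{definition}\label{def:sol}
An adapted pair $(h,\vartheta)$ is a global paracontrolled solution if the following holds $\bP$-a.s. For a small $\kappa>0$ and all $T>0$,
\[
h\in L^2_TL^2\cap C^{1/10}_{T,1/2-\kappa}L^{5/3}\cap L^1_TB^{1/5}_{5/3}\cap C_TH^{-1},\qquad\vartheta\in L^1_TB_1^{3/5-\kappa}\cap C_TH^{-1}.
\]
Moreover, \eqref{eq:ansatz} is satisfied, and \eqref{eq:h} holds in the analytically weak sense with $h\circ z$ as in \eqref{eq:product}. We then also call $u=z+z_1+h$ a paracontrolled solution to \eqref{main}.
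\end{definition}

Our solutions lie in these spaces for every $\kappa\in(0,1/10)$. For such $\kappa$, the matrix under the divergence in \eqref{eq:h} belongs to $L^1_TB_1^{-3/5}$. As $h\in C_TH^{-1}$, it is therefore enough to check the initial condition and to verify the equation in distributions on $(0,\infty)\times\T^3$.

\subsection{Decomposition}

The matrix under the divergence in \eqref{eq:h} equals $h\otimes h+Ah+F+E$, where
\begin{equation}\label{eq:AFE}
\begin{aligned}
Ah&=(h\prec z)^\sym+A_0h,\qquad A_0h=(h\succ z+h\otimes z_1-h^jX_j)^\sym,\\
F&=Z_1^\sym+F_0,\qquad F_0=Z_2-Z_3^\sym,\\
E&=\big(\vartheta\circ z-([\mP,h^j\prec]Q_j)\circ z-\com(h^j,Q_j,z)\big)^\sym.
\end{aligned}
\end{equation}
The part $Ah+F$ is a distribution, but it is classically defined as soon as $h$ has some positive regularity. The part $E$ needs the ansatz, but it is a function.

Given a divergence free $v$, we therefore define $y$, $h$ and $\vartheta$, in this order, by
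\begin{equation}\label{eq:y}
y=-\cI\mP\div\big(A(v+y)+F\big),\qquad h=v+y,\qquad\vartheta=h+\mP(h^j\prec Q_j)+z_2,
\end{equation}
and then $E$ by \eqref{eq:AFE}. We write $y[v]$, $h[v]$, $\vartheta[v]$, $E[v]$ to show the dependence on $v$. The ansatz \eqref{eq:ansatz} holds by construction, and \eqref{eq:h} becomes
\begin{equation}\label{eq:v}
\cL v+\mP\div N(v)=0,\qquad v(0)=h_0,\qquad\text{where}\quad N(v)=h[v]\otimes h[v]+E[v].
\end{equation}
Note that $N(v)$ is a symmetric matrix.

\section{Convex integration set-up and results}\label{s:con}

Let $\cV_T$ be the Banach space of divergence free $v\in C_TH^{-1}$ with finite norm
\[
\|v\|_{\cV_T}=\|v\|_{C_TH^{-1}}+\|v\|_{C^{1/10}_{T,1/8}L^{5/3}}+\|v\|_{L^{40}_TB^{1/5}_{5/3}}+\|v\|_{L^1_TB_1^{3/5}}+\|\cL v\|_{L^1_TB_1^{-9/5}}.
\]
The first four terms reflect Definition~\ref{def:sol}, with $40$ standing for a large exponent. The last one serves to estimate $\vartheta$. This norm does not control the $L^2_TL^2$-norm: our perturbations will be small in $\cV_T$ while carrying a prescribed energy.

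The following proposition contains all the paracontrolled analysis. It is proved in Section~\ref{s:lin}.

\begin{proposition}\label{p:lin}
Let $T>0$. For each $v\in\cV_T$, the first equation in \eqref{eq:y} has a unique solution $y\in L^{40}_TB^{1/5}_{5/3}$. The maps
\[
v\mapsto y[v]\in C_TB^{1/3}_{5/3}\cap C_T^{1/10}L^{5/3},\qquad
v\mapsto\vartheta[v]\in L^1_TB_1^{3/5}\cap C_TH^{-1},\qquad
v\mapsto E[v]\in L^1_TL^1
\]
are affine and continuous on $\cV_T$, and $v\mapsto h[v]$ is injective. These maps commute with restriction to shorter intervals $[0,t]$ and send adapted processes to adapted processes.
\end{proposition}

Since $B^{1/3}_{5/3}\subset L^2$, a perturbation of $v$ which is small in $\cV_T$ changes $y$ only a little in $L^2_TL^2$. This has the following consequence.

\begin{corollary}\label{cor:N}
The map $N:\cV_T\cap L^2_TL^2\to L^1_TL^1$ is continuous. If $v\in\cV_T\cap L^2_TL^2$, and if $(w_\lambda)_{\lambda\in\N}$ is bounded in $L^2_TL^2$ and tends to zero in $\cV_T$, then
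\[
N(v+w_\lambda)-N(v)-w_\lambda\otimes w_\lambda\to0\quad\text{in }L^1_TL^1.
\]
\end{corollary}

\begin{proof}
Continuity is immediate from Proposition~\ref{p:lin}. Let $h=h[v]$ and $d_\lambda=y[v+w_\lambda]-y[v]$. The expression in question equals
\[
(h\otimes w_\lambda)^\sym+\big(d_\lambda\otimes(h+w_\lambda)\big)^\sym+d_\lambda\otimes d_\lambda+\big(E[v+w_\lambda]-E[v]\big).
\]
The last three terms tend to zero, because $d_\lambda\to0$ in $L^2_TL^2$ and $E$ is continuous on $\cV_T$. For the first one and any $K>0$,
\[
\|h\otimes w_\lambda\|_{L^1_TL^1}\lesssim K\|w_\lambda\|_{L^1_TL^1}+\|h\mathbf 1_{\{|h|>K\}}\|_{L^2_TL^2}\|w_\lambda\|_{L^2_TL^2}.
\]
Let $\lambda\to\infty$ and then $K\to\infty$.
\end{proof}

By a \emph{subsolution} we mean an adapted pair $(v,R)$ on $[0,\infty)$ such that $\bP$-a.s. $v\in\cV_T\cap L^2_TL^2$ and $R\in L^1_TL^1$ for all $T$, the matrix $R$ is symmetric, and
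\begin{equation}\label{eq:sub}
\cL v+\mP\div N(v)=\mP\div R,\qquad v(0)=h_0.
\end{equation}
If $(v,0)$ is a subsolution, then $(h[v],\vartheta[v])$ is a global paracontrolled solution by \eqref{eq:v} and Proposition~\ref{p:lin}. The Reynolds stress $R$ is reduced by the next proposition, proved in Section~\ref{s:it}.

\begin{proposition}\label{p:it}
Let $(v,R)$ be a subsolution and let $T,\delta>0$. There is a subsolution $(\tilde v,\tilde R)$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:it}
\begin{gathered}
\|\tilde v-v\|_{\cV_T}\leq\delta,\qquad\|\tilde R\|_{L^1_TL^1}\leq\delta,\\
\|\tilde v-v\|_{L^2_tL^2}\leq6\|R\|_{L^1_tL^1}^{1/2}+\delta\quad\text{for all }t\leq T.
\end{gathered}
\end{equation}
\end{proposition}

Iterating it, we find a solution near every subsolution.

\begin{theorem}\label{thm:near}
For every subsolution $(v_0,R_0)$ and every $\delta>0$ there is a subsolution $(v,0)$ with $\bP(\|v-v_0\|_{\cV_1}>\delta)\leq\delta$.
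\end{theorem}

\begin{proof}
For $q\geq1$, obtain $(v_q,R_q)$ from $(v_{q-1},R_{q-1})$ by Proposition~\ref{p:it} with $T=q$ and with $\delta_q=4^{-q}\delta$ in place of $\delta$. By the Borel--Cantelli lemma, $\bP$-a.s. the bounds \eqref{eq:it} hold in all but finitely many steps. Fix such an $\omega$ and any $T$. For all large $q$,
\[
\|v_q-v_{q-1}\|_{\cV_T}\leq\delta_q,\qquad\|R_q\|_{L^1_TL^1}\leq\delta_q,\qquad\|v_q-v_{q-1}\|_{L^2_TL^2}\leq6\delta_{q-1}^{1/2}+\delta_q.
\]
Thus $\bP$-a.s. $v_q$ converges in $\cV_T\cap L^2_TL^2$ for every $T$. The limit $v$ is adapted, and the continuity of $N$ allows us to pass to the limit in \eqref{eq:sub}. So $(v,0)$ is a subsolution. With probability at least $1-\sum_q\delta_q\geq1-\delta$, the bounds \eqref{eq:it} hold in every step, and then $\|v-v_0\|_{\cV_1}\leq\sum_q\delta_q\leq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
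We may assume $\kappa\leq1/4$. The last assertion follows from the first, because $L^2\cup B^{-1+\kappa}_{\infty,\infty}\subset H^{-1+\kappa/2}$. So let $u_0\in H^{-1+\kappa}$. Then $h_0=u_0-z(0)\in H^{-1+\kappa}$ as well.

\emph{Step 1: a subsolution.} Let
\[
\tau(t)=t^{1/40},\qquad v_0(t)=e^{\tau(t)\Delta}h_0.
\]
This process is $\cF_0$-measurable and divergence free, and it belongs to $C_TH^{-1}$. For $\alpha\geq0$ and $t\leq T$ we have
\begin{equation}\label{eq:v0}
\|v_0(t)\|_{H^\alpha}\lesssim\tau(t)^{-(1+\alpha-\kappa)/2}\lesssim t^{-(1+\alpha)/80}.
\end{equation}
Hence $v_0\in L^{40}_TH^{3/5}$, and this space embeds into $L^2_TL^2$, $L^{40}_TB^{1/5}_{5/3}$ and $L^1_TB_1^{3/5}$. From $\partial_tv_0=\tau'\Delta v_0$ and \eqref{eq:v0} we get $\|v_0(t)\|_{L^2}+t\|\partial_tv_0(t)\|_{L^2}\lesssim t^{-1/80}$. So for $0<s<t\leq T$,
\[
\|v_0(t)-v_0(s)\|_{L^2}\lesssim s^{-1/80}\min\Big(1,\frac{t-s}s\Big)\leq s^{-9/80}(t-s)^{1/10},
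\]
which shows that $v_0\in C^{1/10}_{T,1/8}L^{5/3}$. Finally,
\[
\cL v_0=(\tau'-1)\Delta v_0=\mP\div G,\qquad G=(\tau'-1)(\nabla v_0)^\sym,
\]
and the first bound in \eqref{eq:v0} gives
\[
\|G\|_{L^1_TL^2}\lesssim\int_0^T(\tau'+1)\tau^{-1+\kappa/2}\,\dif t<\infty.
\]
In particular $\cL v_0\in L^1_TH^{-1}\subset L^1_TB_1^{-9/5}$. Thus $v_0\in\cV_T\cap L^2_TL^2$ for all $T$, and $(v_0,G+N(v_0))$ is a subsolution.

\emph{Step 2: infinitely many solutions.} Let $\varphi(t,x)=(t\sin x_2,0,0)$ and $m\in\N$. By \eqref{eq:antidiv}, the pair
\[
\big(v_0+m\varphi,\ G+m\cR\cL\varphi+N(v_0+m\varphi)\big)
\]
is also a subsolution. Apply Theorem~\ref{thm:near} to it with $\delta=2^{-m}$, and call the result $(v^{(m)},0)$. Then $u^{(m)}=z+z_1+h[v^{(m)}]$ is a global probabilistically strong paracontrolled solution starting from $u_0$.

By the Borel--Cantelli lemma, $v^{(m)}/m\to\varphi$ in $\cV_1$ $\bP$-a.s. Let $T\in(0,1]$. Since $v\mapsto h[v]$ is affine, continuous and injective on $\cV_T$,
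\[
u^{(m)}/m\to h[\varphi]-h[0]\neq0\quad\text{in }C_TH^{-1}.
\]
Consequently,
\begin{equation}\label{eq:diverge}
\|u^{(m)}\|_{C_TH^{-1}}\to\infty\quad\bP\text{-a.s., for every }T>0.
\end{equation}
Each of these norms is finite, so infinitely many of the $u^{(m)}$ are distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
On a product space, take $u_0$ with the given law and independent of the noise, and construct $u^{(m)}$ as above. A sequence of identically distributed finite random variables cannot tend to infinity almost surely. So by \eqref{eq:diverge}, no law on $C_TH^{-1}$ is shared by infinitely many $u^{(m)}$, and infinitely many different laws occur.
\end{proof}

\section{Estimates of $y$, $\vartheta$ and $E$ -- proof of Proposition \ref{p:lin}}\label{s:lin}

In this section $\kappa=1/100$. The implicit constants depend on $T$ and on the norms of the stochastic objects on $[0,T]$, but not on $v$. The maps will be affine by construction. To prove their continuity it is thus enough to bound them by a multiple of $1+\|v\|_{\cV_T}$.

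\subsection{Construction and estimate of $y$}

Recall that $z\in C_TC^{-1/2-\kappa}$ and $z_1,X_j\in C_TC^{-\kappa}$. Lemma~\ref{lem:para} gives, uniformly on $[0,T]$,
\begin{equation}\label{eq:A}
\|A_0f\|_{B_{5/3}^{-3/10-\kappa}}+\|Af\|_{B_{5/3}^{-3/5}}\lesssim\|f\|_{B^{1/5}_{5/3}},\qquad\|F_0\|_{C^{-\kappa}}+\|F\|_{C^{-3/5}}\lesssim1.
\end{equation}
Let $\cK f=-\cI\mP\div(Af)$. By \eqref{eq:A} and \eqref{eq:heat} with $\theta=9/5$,
\[
\|\cK f(t)\|_{B^{1/5}_{5/3}}\lesssim\int_0^t(t-s)^{-9/10}\|f(s)\|_{B^{1/5}_{5/3}}\,\dif s.
\]
Give $L^{40}_TB^{1/5}_{5/3}$ the equivalent norm $\|e^{-\beta t}f\|_{L^{40}_TB^{1/5}_{5/3}}$. By Young's inequality, the norm of $\cK$ is then $\lesssim\int_0^\infty e^{-\beta t}t^{-9/10}\,\dif t\lesssim\beta^{-1/10}$, so $\cK$ is a contraction for large $\beta$. In terms of $h=v+y$, the equation for $y$ reads $h-\cK h=v-\cI\mP\div F$. It has the unique solution
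\begin{equation}\label{eq:neumann}
h=\sum_{n\geq0}\cK^n(v-\cI\mP\div F),\qquad\|h\|_{L^{40}_TB^{1/5}_{5/3}}\lesssim1+\|v\|_{\cV_T}.
\end{equation}
The map $v\mapsto h$ is affine and injective, and $h$ is divergence free. The series does not involve $\beta$. The restriction of each of its terms to $[0,t]$ is a continuous function of the restrictions to $[0,t]$ of $v$ and of the stochastic objects. This proves the assertions on restriction and adaptedness for $h$ and $y$. They follow for $\vartheta$ and $E$ from the formulas \eqref{eq:y} and \eqref{eq:AFE}.

By \eqref{eq:A} and \eqref{eq:neumann},
\begin{equation}\label{eq:Ly}
\|\cL y\|_{L^{40}_TB_{5/3}^{-8/5}}\lesssim1+\|v\|_{\cV_T}.
\end{equation}
We have $y=\cI\cL y$ and $\frac13+\frac85<2-\frac2{40}$. So Lemma~\ref{lem:heat} and the identity $\partial_ty=\Delta y+\cL y$ yield
\[
\|y\|_{C_TB^{1/3}_{5/3}}+\|\partial_ty\|_{L^{40}_TB_{5/3}^{-5/3}}\lesssim1+\|v\|_{\cV_T}.
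\]
Splitting $\sum_j\|\Delta_jf\|_{L^p}$ into low and high frequencies gives $\|f\|_{L^p}\lesssim\|f\|_{B_p^{1/3}}^{5/6}\|f\|_{B_p^{-5/3}}^{1/6}$. Together with H\"older's inequality in time, this implies
\[
\|y(t)-y(s)\|_{L^{5/3}}\lesssim|t-s|^{\frac16\cdot\frac{39}{40}}(1+\|v\|_{\cV_T}).
\]
The exponent exceeds $1/10$, so $y$ satisfies the required bounds.

\subsection{Estimate of $\vartheta$}

We have $\vartheta-v=y+\mP(h^j\prec Q_j)+z_2$. This vanishes at $t=0$. It obeys the required bound in $C_TH^{-1}$, since $y$ and $h$ do and since $\prec$ maps $H^{-1}\times C^{1/2-\kappa}$ to $H^{-1}$.

We compute $\cL$ of the three terms. As $\div h=\div z=0$,
\[
\div(h\prec z)^\sym=h^j\prec\partial_jz+\partial_jh\prec z^j.
\]
Using this, the Leibniz rule and $\cL Q_j=\partial_jz$, we find
\begin{align*}
\cL y&=-\mP\big(h^j\prec\partial_jz+\partial_jh\prec z^j\big)-\mP\div(A_0h+Z_1^\sym+F_0),\\
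\cL\mP(h^j\prec Q_j)&=\mP\big(h^j\prec\partial_jz+\cL h^j\prec Q_j-2\partial_ih^j\prec\partial_iQ_j\big),\\
\cL z_2&=\mP\div Z_1^\sym.
\end{align*}
This way of commuting $\cL$ with a paraproduct comes from \cite{GIP15}. The Leibniz rule in time is justified here because $h\in W^{1,1}(0,T;B_1^{-9/5})$ and $Q_j\in C^1([0,T];C^{-3/2-\kappa})$, and $\prec$ is a bounded bilinear map on $B_1^{-9/5}\times C^{-3/2-\kappa}$. In the sum, the two most irregular terms cancel. Hence
\begin{equation}\label{eq:theta}
\vartheta-v=\cI\mP\big(\cL h^j\prec Q_j-2\partial_ih^j\prec\partial_iQ_j-\partial_jh\prec z^j-\div(A_0h+F_0)\big).
\end{equation}
By Lemma~\ref{lem:para} and \eqref{eq:A}, at almost every time,
\begin{align*}
\|\cL h^j\prec Q_j\|_{B_1^{-13/10-\kappa}}&\lesssim\|\cL h\|_{B_1^{-9/5}}\|Q\|_{C^{1/2-\kappa}},\\
\|2\partial_ih^j\prec\partial_iQ_j+\partial_jh\prec z^j\|_{B_1^{-13/10-\kappa}}&\lesssim\|\nabla h\|_{B_{5/3}^{-4/5}}\big(\|\nabla Q\|_{C^{-1/2-\kappa}}+\|z\|_{C^{-1/2-\kappa}}\big),\\
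\|\div(A_0h+F_0)\|_{B_1^{-13/10-\kappa}}&\lesssim1+\|h\|_{B^{1/5}_{5/3}}.
\end{align*}
In view of \eqref{eq:neumann}, \eqref{eq:Ly} and $\cL h=\cL v+\cL y$, the time integrals of the right hand sides are $\lesssim1+\|v\|_{\cV_T}$. Since $\frac35+\frac{13}{10}+\kappa<2$, Lemma~\ref{lem:heat} applied to \eqref{eq:theta} gives
\[
\|\vartheta\|_{L^1_TB_1^{3/5}}\leq\|v\|_{L^1_TB_1^{3/5}}+\|\vartheta-v\|_{L^1_TB_1^{3/5}}\lesssim1+\|v\|_{\cV_T}.
\]

\subsection{Estimate of $E$}

Because $Q_j$ is divergence free,
\[
[\mP,h^j\prec]Q_j=-\nabla\Delta^{-1}\div(h^j\prec Q_j)=-\nabla\Delta^{-1}(\partial_ih^j\prec Q_j^i).
\]
By Lemma~\ref{lem:para}, the norm of this field in $B_{5/3}^{7/10-\kappa}$ is $\lesssim\|h\|_{B^{1/5}_{5/3}}$. Both $3/5$ and $7/10-\kappa$ exceed $1/2+\kappa$, so the same lemma bounds the two resonant products in $E$ in $L^1$. For the third term we use Lemma~\ref{lem:com} with $(\alpha,\beta,\gamma)=(1/5,1/2-\kappa,-1/2-\kappa)$. Altogether,
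\[
\|E\|_{L^1_TL^1}\lesssim\|\vartheta\|_{L^1_TB_1^{3/5}}+\|h\|_{L^1_TB^{1/5}_{5/3}}\lesssim1+\|v\|_{\cV_T}.
\]
This completes the proof of Proposition~\ref{p:lin}.\qed

\section{The main iteration -- proof of Proposition \ref{p:it}}\label{s:it}

\subsection{Amplitudes and mollification}

Let $\Lambda$ consist of the nine vectors $e_i$ and $e_i\pm e_j$, $i<j$. Define functions $b_\xi\geq0$, $\xi\in\Lambda$, by (no summation convention here)
\[
b_{e_i\pm e_j}^2=\tfrac12\big(|R^{ij}|\mp R^{ij}\big),\qquad b_{e_i}^2=|R|-R^{ii}-\sum_{j\neq i}|R^{ij}|.
\]
The right hand sides are nonnegative. Comparing entries, and then taking the trace, we see that
\begin{equation}\label{eq:geom}
R+\sum_{\xi\in\Lambda}b_\xi^2\,\xi\otimes\xi=|R|\,\Id,\qquad\sum_{\xi\in\Lambda}|\xi|^2b_\xi^2\leq4|R|.
\end{equation}
In particular, $b_\xi\in L^2_tL^2$ for all $t$.

Extend $b_\xi$ by zero to negative times. Let $a_\xi$ be its convolution with a nonnegative space-time mollifier of width $\ell$ supported in positive times. Then $a_\xi$ is smooth and adapted, $a_\xi(0)=0$, and $\|a_\xi\|_{L^2_tL^2}\leq\|b_\xi\|_{L^2_tL^2}$. By the Cauchy--Schwarz inequality and \eqref{eq:geom},
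\begin{equation}\label{eq:a}
\sum_{\xi\in\Lambda}|\xi|\,\|a_\xi\|_{L^2_tL^2}\leq6\|R\|_{L^1_tL^1}^{1/2}\quad\text{for all }t.
\end{equation}
As $\ell\to0$, we have $a_\xi^2\to b_\xi^2$ in $L^1_TL^1$ almost surely, hence in probability. We can thus fix a deterministic $\ell$ such that, with probability at least $1-\delta/10$,
\begin{equation}\label{eq:moll}
\Big\|R+\sum_{\xi\in\Lambda}a_\xi^2\,\xi\otimes\xi-|R|\,\Id\Big\|_{L^1_TL^1}\leq\frac\delta{10}.
\end{equation}

\subsection{Construction of the perturbation}

This step is deterministic. Fix $\xi\in\Lambda$ and a function $a\in C^\infty([0,\infty)\times\T^3)$. For $\lambda\in\N$, let $\psi$, $\phi$ and $\eta$ be as in Lemma~\ref{lem:jets}, and set
\begin{equation}\label{eq:w}
\begin{aligned}
U&=(a\psi+\lambda^{-9}a^2\psi^2)\,\xi,& w_\lambda&=\mP_0U,\\
f&=\cL U+\div\big(a^2(\psi^2-1)\,\xi\otimes\xi\big),\qquad& S_\lambda&=\cR f+w_\lambda\otimes w_\lambda-a^2\psi^2\,\xi\otimes\xi.
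\end{aligned}
\end{equation}
The two terms of $U$ are the jet and its temporal corrector. The field $w_\lambda$ is smooth and divergence free, and $S_\lambda$ is smooth and symmetric. At time $t$, both depend on $a$ only through $a(t)$ and $\partial_ta(t)$, and $w_\lambda(0)=0$ if $a(0)=0$.

\begin{lemma}\label{lem:w}
We have
\begin{equation}\label{eq:weq}
\cL w_\lambda+\mP\div(w_\lambda\otimes w_\lambda)=\mP\div(a^2\,\xi\otimes\xi+S_\lambda).
\end{equation}
Moreover, as $\lambda\to\infty$,
\[
\|w_\lambda\|_{\cV_T}+\|S_\lambda\|_{C_TL^1}+\sup_{t\leq T}\Big|\|w_\lambda(t)\|_{L^2}-|\xi|\,\|a(t)\|_{L^2}\Big|\to0.
\]
\end{lemma}

\begin{proof}
Applying $\mP_0$ to the definition of $f$ gives
\begin{equation}\label{eq:Lw}
\cL w_\lambda=\mP_0f-\mP\div\big(a^2(\psi^2-1)\,\xi\otimes\xi\big),
\end{equation}
and \eqref{eq:weq} follows from \eqref{eq:antidiv}. In the rest of the proof, constants may depend on $a$ but not on $\lambda$.

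\emph{Smallness in $\cV_T$.} By \eqref{eq:j2},
\begin{equation}\label{eq:U}
U\to0\quad\text{in }C_TB^{1/5}_{5/3}\cap C_T^{1/10}L^{5/3}\cap C_TB_1^{11/10}.
\end{equation}
The same then holds for $w_\lambda$, which takes care of the first four terms of $\|w_\lambda\|_{\cV_T}$. By \eqref{eq:j1} we have $\lambda^{-9}\partial_t(\psi^2)=-\partial_\xi(\psi^2)$. Therefore the terms of $f$ containing these two derivatives cancel, and
\[
f=-\Delta U+\big(a\,\partial_t\psi+\psi\,\partial_ta+\lambda^{-9}\psi^2\,\partial_t(a^2)+(\psi^2-1)\,\partial_\xi(a^2)\big)\xi.
\]
Each term tends to zero in $C_TB_1^{-9/10}$, by \eqref{eq:U}, \eqref{eq:j2} and \eqref{eq:j4}. The last term of \eqref{eq:Lw} tends to zero in $C_TB_1^{-3/2}$ by \eqref{eq:j4}. Hence $\cL w_\lambda\to0$ in $C_TB_1^{-9/5}$, and so $\|w_\lambda\|_{\cV_T}\to0$. By \eqref{eq:antidiv}, also $\cR f\to0$ in $C_TL^1$.

\emph{Behavior in $L^2$.} Since $\psi=\partial_\eta\phi$,
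\[
V:=\partial_\eta(a\phi)\,\xi-\partial_\xi(a\phi)\,\eta=a\psi\,\xi+\phi\,\partial_\eta a\,\xi-(\phi\,\partial_\xi a+a\,\partial_\xi\phi)\,\eta.
\]
The first expression shows that $V$ is divergence free and has mean zero, so $w_\lambda-V=\mP_0(U-V)$. By \eqref{eq:j3}, both $V-a\psi\,\xi$ and $U-a\psi\,\xi$ tend to zero in $C_TL^2$. Consequently,
\begin{equation}\label{eq:wL2}
w_\lambda-a\psi\,\xi\to0\quad\text{in }C_TL^2.
\end{equation}
As $a\psi$ is bounded in $C_TL^2$, we get $w_\lambda\otimes w_\lambda-a^2\psi^2\,\xi\otimes\xi\to0$ in $C_TL^1$, and hence $S_\lambda\to0$ in $C_TL^1$. Finally, $\int a^2(\psi^2-1)\,\dif x\to0$ uniformly on $[0,T]$ by \eqref{eq:j4}. Together with \eqref{eq:wL2}, this gives the convergence of $\|w_\lambda(t)\|_{L^2}$.
\end{proof}

\subsection{The new Reynolds stress and the choice of frequencies}

Let $(v',R')$ be any subsolution and let $\xi\in\Lambda$. Apply \eqref{eq:w} pathwise with $a=a_\xi$, and put
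\[
D_\lambda=S_\lambda+N(v'+w_\lambda)-N(v')-w_\lambda\otimes w_\lambda.
\]
For each deterministic $\lambda$, the processes $w_\lambda$ and $D_\lambda$ are defined on $[0,\infty)$ and adapted, $D_\lambda$ is symmetric, and $w_\lambda(0)=0$. Adding \eqref{eq:weq} to the equation for $(v',R')$ shows that
\[
(v'+w_\lambda,\ R'+a_\xi^2\,\xi\otimes\xi+D_\lambda)
\]
is again a subsolution. By Lemma~\ref{lem:w} and Corollary~\ref{cor:N}, the random variable
\begin{equation}\label{eq:small}
\|w_\lambda\|_{\cV_T}+\|D_\lambda\|_{L^1_TL^1}+\sup_{t\leq T}\Big|\|w_\lambda\|_{L^2_tL^2}-|\xi|\,\|a_\xi\|_{L^2_tL^2}\Big|
\end{equation}
tends to zero almost surely as $\lambda\to\infty$. So we can fix a deterministic $\lambda$ for which it is at most $\delta/10$ with probability at least $1-\delta/10$.

Starting from $(v,R)$, we carry out this step for the nine vectors $\xi\in\Lambda$ in turn, keeping the amplitudes $a_\xi$ fixed. Denote the resulting perturbations and errors by $w_{(\xi)}$ and $D_{(\xi)}$. Since $\mP\div(|R|\,\Id)=0$, the pair
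\[
\tilde v=v+\sum_{\xi\in\Lambda}w_{(\xi)},\qquad\tilde R=\Big(R+\sum_{\xi\in\Lambda}a_\xi^2\,\xi\otimes\xi-|R|\,\Id\Big)+\sum_{\xi\in\Lambda}D_{(\xi)}
\]
is a subsolution. With probability at least $1-\delta$, the bound \eqref{eq:moll} and the nine bounds on \eqref{eq:small} all hold. On this event, \eqref{eq:it} follows from the triangle inequality and \eqref{eq:a}. This proves Proposition~\ref{p:it}.\qed

\appendix

\section{Intermittent jets}

We construct the jets of \cite{BCV22} for a single direction. With $\lambda^7$ as the frequency, the scales are those of \cite[Section 7]{BV19b}.

\begin{lemma}\label{lem:jets}
Let $\xi\in\Z^3\setminus\{0\}$. There are $\eta\in\Z^3$ and, for each $\lambda\in\N$, functions $\psi,\phi\in C^\infty(\R\times\T^3)$ such that
\begin{equation}\label{eq:j1}
\psi=\partial_\eta\phi,\qquad\partial_t\psi=-\lambda^9\partial_\xi\psi,\qquad\|\psi(t)\|_{L^2}=1.
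\end{equation}
They satisfy the following bounds, with constants independent of $\lambda$:
\begin{gather}
\|g\|_{C_TB^{1/5}_{5/3}}+\|g\|_{C_T^{1/10}L^{5/3}}+\|g\|_{C_TB_1^{11/10}}\lesssim\lambda^{-1/5}\quad\text{for }g\in\{\psi,\lambda^{-9}\psi^2\},\label{eq:j2}\\
\|\phi\|_{C_TL^2}+\|\partial_\xi\phi\|_{C_TL^2}+\|\lambda^{-9}\psi^2\|_{C_TL^2}\lesssim\lambda^{-1},\label{eq:j3}\\
\|\partial_t\psi\|_{C_TB_1^{-9/10}}+\|\psi^2-1\|_{C_TB_1^{-1/2}}\lesssim\lambda^{-3/10}.\label{eq:j4}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\eta,\eta'\in\Z^3\setminus\{0\}$ so that $\xi,\eta,\eta'$ are pairwise orthogonal. For $H\in C_c^\infty((-1,1)^3)$, let $H^\lambda$ be the $2\pi$-periodization of $r\mapsto\lambda^8H(\lambda^4r_1,\lambda^6r_2,\lambda^6r_3)$, and put
\[
H_\lambda(t,x)=H^\lambda\big(\lambda\xi\cdot(x-\lambda^9t\xi),\ \lambda\eta\cdot x,\ \lambda\eta'\cdot x\big).
\]
Then $(H_\lambda)^2=\lambda^8(H^2)_\lambda$ and
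\begin{equation}\label{eq:der}
\begin{aligned}
\partial_\xi H_\lambda&=\lambda^5|\xi|^2(\partial_1H)_\lambda,\qquad&\partial_tH_\lambda&=-\lambda^9\partial_\xi H_\lambda,\\
\partial_\eta H_\lambda&=\lambda^7|\eta|^2(\partial_2H)_\lambda,&\partial_{\eta'}H_\lambda&=\lambda^7|\eta'|^2(\partial_3H)_\lambda.
\end{aligned}
\end{equation}
An integer matrix with nonzero determinant preserves the measure on $\T^3$, as one checks on the exponentials $e^{ik\cdot x}$. Therefore
\begin{equation}\label{eq:Lp}
\|H_\lambda(t)\|_{L^p}=(2\pi)^{-3/p}\lambda^{8-16/p}\|H\|_{L^p(\R^3)}.
\end{equation}
By \eqref{eq:der}, a space derivative costs at most $\lambda^7$ and a time derivative costs $\lambda^{14}$. Thus
\begin{align*}
\|\Delta_jH_\lambda(t)\|_{L^p}&\lesssim\lambda^{8-16/p}\min(1,\lambda^{14}2^{-2j}),\\
\|H_\lambda(t)-H_\lambda(s)\|_{L^p}&\lesssim\lambda^{8-16/p}\min(1,\lambda^{14}|t-s|),
\end{align*}
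and so, for $0<\alpha<2$,
\begin{equation}\label{eq:scale}
\|H_\lambda\|_{C_TB^\alpha_p}+\|H_\lambda\|_{C_T^{\alpha/2}L^p}\lesssim\lambda^{8-16/p+7\alpha}.
\end{equation}

Now pick $\Phi\in C_c^\infty((-1,1)^3)$ such that $\Psi=|\eta|^2\partial_2\Phi$ satisfies $\int_{\R^3}\Psi^2=(2\pi)^3$, and set
\[
\psi=\Psi_\lambda,\qquad\phi=\lambda^{-7}\Phi_\lambda.
\]
Then \eqref{eq:j1} follows from \eqref{eq:der} and \eqref{eq:Lp}. Moreover,
\[
\lambda^{-9}\psi^2=\lambda^{-1}(\Psi^2)_\lambda,\qquad\partial_\xi\phi=\lambda^{-2}|\xi|^2(\partial_1\Phi)_\lambda,\qquad\partial_t\phi=-\lambda^7|\xi|^2(\partial_1\Phi)_\lambda.
\]
The exponent in \eqref{eq:scale} equals $-1/5$ for $(\alpha,p)=(1/5,5/3)$ and $-3/10$ for $(\alpha,p)=(11/10,1)$. This gives \eqref{eq:j2}, while \eqref{eq:j3} follows from \eqref{eq:Lp} with $p=2$. Next, by \eqref{eq:scale},
\[
\|\partial_t\psi\|_{C_TB_1^{-9/10}}=\|\partial_\eta\partial_t\phi\|_{C_TB_1^{-9/10}}\lesssim\|\partial_t\phi\|_{C_TB_1^{1/10}}\lesssim\lambda^{7-8+7/10}=\lambda^{-3/10}.
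\]
Finally, $\psi^2-1$ has mean zero and period $2\pi/\lambda$ in each space variable. So $\Delta_j(\psi^2-1)=0$ unless $2^j\gtrsim\lambda$. Since $\|\psi^2-1\|_{L^1}\leq2$, we obtain $\|\psi^2-1\|_{B_1^{-1/2}}\lesssim\lambda^{-1/2}$, which completes the proof of \eqref{eq:j4}.
\end{proof}

\section{Estimates for the heat operator}

For $j\geq0$ one has $\|e^{t\Delta}\Delta_jf\|_{L^p}\lesssim e^{-ct2^{2j}}\|\Delta_jf\|_{L^p}$ with some $c>0$, see \cite[Lemma 2.4]{BCD11}. Hence, for $\alpha\in\R$, $\theta\geq0$ and $p\in[1,\infty]$,
\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|_{B_p^{\alpha+\theta}}\lesssim t^{-\theta/2}\|f\|_{B^\alpha_p},\qquad0<t\leq T.
\end{equation}

\begin{lemma}\label{lem:heat}
The operator $\cI$ is bounded from $L^1_TB^\alpha_p$ to $L^1_TB_p^{\alpha+\theta}$ if $0\leq\theta<2$. It is bounded from $L^r_TB^\alpha_p$ to $C_TB_p^{\alpha+\theta}$ if $1<r\leq\infty$ and $0\leq\theta<2-2/r$.
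\end{lemma}

\begin{proof}
By \eqref{eq:heat}, $\|\cI f(t)\|_{B_p^{\alpha+\theta}}\lesssim\int_0^t(t-s)^{-\theta/2}\|f(s)\|_{B^\alpha_p}\,\dif s$. The first bound follows from Young's inequality and the second from H\"older's inequality. For continuity in time we may assume $r<\infty$, and it then follows from the density of smooth functions in $L^r_TB^\alpha_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD11} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{Bon81} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981), 209--246.

\bibitem{BCV22} T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, \emph{J. Eur. Math. Soc.} 24 (2022), 3333--3378.

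\bibitem{BV19a} T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} 189 (2019), 101--144.

\bibitem{BV19b} T. Buckmaster, V. Vicol, Convex integration and phenomenologies in turbulence, \emph{EMS Surv. Math. Sci.} 6 (2019), 173--263.

\bibitem{BMS21} J. Burczak, S. Modena, L. Sz\'ekelyhidi Jr., Non uniqueness of power-law flows, \emph{Comm. Math. Phys.} 388 (2021), 199--243.

\bibitem{CDZ22} W. Chen, Z. Dong, X. Zhu, Sharp non-uniqueness of solutions to stochastic Navier--Stokes equations, arXiv:2208.08321.

\bibitem{CH26} A. Cheskidov, H. Hou, Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy, arXiv:2610.18797.

\bibitem{CL22} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, \emph{Invent. Math.} 229 (2022), 987--1054.

\bibitem{DD02} G. Da Prato, A. Debussche, Two-dimensional Navier--Stokes equations driven by a space-time white noise, \emph{J. Funct. Anal.} 196 (2002), 180--210.

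\bibitem{DS09} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, \emph{Ann. of Math.} 170 (2009), 1417--1436.

\bibitem{DS13} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, \emph{Invent. Math.} 193 (2013), 377--407.

\bibitem{DY26} H. Dong, K. Yamazaki, Remarks on the convex integration technique applied to singular stochastic partial differential equations, arXiv:2601.09990.

\bibitem{GIP15} M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, \emph{Forum Math. Pi} 3 (2015), e6.

\bibitem{Hai14} M. Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014), 269--504.

\bibitem{HR24} M. Hairer, T. Rosati, Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise, \emph{Ann. PDE} 10 (2024).

\bibitem{HZZ19} M. Hofmanov\'a, R. Zhu, X. Zhu, Non-uniqueness in law of stochastic 3D Navier--Stokes equations, arXiv:1912.11841.

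\bibitem{HZZ21} M. Hofmanov\'a, R. Zhu, X. Zhu, Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier--Stokes equations: existence and non-uniqueness, arXiv:2104.09889.

\bibitem{HZZ} M. Hofmanov\'a, R. Zhu, X. Zhu, Global existence and non-uniqueness for 3D Navier--Stokes equations with space-time white noise, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2112.14093.

\bibitem{HZZ22} M. Hofmanov\'a, R. Zhu, X. Zhu, Non-unique ergodicity for deterministic and stochastic 3D Navier--Stokes and Euler equations, arXiv:2208.08290.

\bibitem{LZ23} H. L\"u, X. Zhu, Sharp non-uniqueness of solutions to 2D Navier--Stokes equations with space-time white noise, arXiv:2304.06526.

\bibitem{MS18} S. Modena, L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, \emph{Ann. PDE} 4 (2018).

\bibitem{MW17} J.-C. Mourrat, H. Weber, The dynamic $\Phi^4_3$ model comes down from infinity, \emph{Comm. Math. Phys.} 356 (2017), 673--753.

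\bibitem{Nas54} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{SS23} G. Sattig, L. Sz\'ekelyhidi Jr., The Baire category method for intermittent convex integration, arXiv:2305.04644.

\bibitem{ZZ15} R. Zhu, X. Zhu, Three-dimensional Navier--Stokes equations driven by space-time white noise, \emph{J. Differential Equations} 259 (2015), 4443--4508.

\end{thebibliography}

\end{document}
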